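\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ddim}{\dim_{\mathrm{diag}}}
\newcommand{\tdim}{\dim_{\mathrm{tow}}}
\newcommand{\fdim}{\dim_{\mathrm{ftow}}}

\title[Diagonal Dimension on Circles and Products via Three Towers]{Diagonal Dimension for Circle Homeomorphisms and Product Actions via Three Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Wang proved that the product of a minimal circle homeomorphism with a zero-dimensional system has diagonal dimension at most two. We give a short proof, based on three explicit towers pulled back from a rational rotation. We also shorten the proof of their matching lower bound for fine tower dimension. Both arguments extend to non-minimal circle homeomorphisms with irrational rotation number, which answers a question of Li and Wang.
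\end{abstract}

\maketitle

\section{Introduction}

The diagonal dimension of Li, Liao, and Winter \cite{LLW} is a version of nuclear dimension \cite{WZ} for a $\mathrm C^*$-algebra with a specified abelian subalgebra. For a crossed product with its canonical subalgebra, it dominates the tower dimension and the fine tower dimension of the action, as defined by Kerr \cite{Kerr}. The three invariants coincide for $\Z$-actions on zero-dimensional spaces \cite[Theorem~5.4]{LLW}, but in positive dimension the general estimates leave a gap. Li and Wang \cite{LW} recently closed this gap for minimal homeomorphisms of the circle $\T=\R/\Z$. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{thmx}[{\cite[Theorem~3.6]{LW}}; see Theorem~\ref{thm:upper}]\label{thm:A}
If $\tau$ is a minimal homeomorphism of $\T$ and $\sigma$ is any homeomorphism of a nonempty zero-dimensional compact Hausdorff space $K$, then
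\[
\ddim\bigl(C(\T\times K)\subseteq C(\T\times K)\rtimes_{\tau\times\sigma}\Z\bigr)\le 2.
\]
\end{thmx}

The difficulty is to find three castles carrying a partition of unity of a rigid form: on each tower it must consist of the translates of one function, multiplied by slowly varying scalars. Li and Wang start from the continued-fraction castle of an irrational rotation and add a translate of it. They then cut both castles so that disjoint interior levels can be selected, cover the leftover points by a further tower, and average the resulting partition of unity \cite[Section~3]{LW}.

We replace all of these steps by one observation. For odd $N$, the rotation by $2/N$ permutes the points $0,1/N,\dots,(N-1)/N$ cyclically, skipping one point at each step. A run of fewer than $N/2$ consecutive points of this cycle therefore contains no two neighbors, and the bump functions centered at its points form a tower. Three such runs cover the cycle with overlaps of length proportional to $N$, which leaves room for slowly varying weights. For irrational $\alpha$, we choose $r$ with $r\alpha$ close to $2/N$ in $\T$ and pull the three towers back by $y\mapsto ry$. Taking $r$ large breaks their levels into short arcs. The only property of $\alpha$ that we need is the density of its multiples.

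Two ingredients come from earlier work. Hirshberg, Winter, and Zacharias \cite[Theorem~6.2]{HWZ} used periodic bump functions adapted to a nearby rational rotation to show that irrational rotations have Rokhlin dimension one. What we add to their device is the angle $2/N$ and the three overlapping runs, which yield the sharp number of colors. The completely positive maps attached to the towers have the same form as in \cite{LW}: weighted compressions of regular representations, followed by the order zero maps of Liao and Tikuisis \cite{LT}. We verify everything that we use about them.

The lower bound \cite[Theorem~4.2]{LW} also has a shorter proof, which makes no use of the minimality assumed there.

\begin{thmx}[see Theorem~\ref{thm:lower}]\label{thm:B}
Let $\tau$ be a homeomorphism of a connected, locally connected compact Hausdorff space $Y$ with more than one point, and let $K$ and $\sigma$ be as in Theorem~\ref{thm:A}. The action generated by $\tau\times\sigma$ satisfies $\fdim(Y\times K,\Z)\ge2$. When $\sigma$ has a periodic point, it also satisfies $\tdim(Y\times K,\Z)\ge2$.
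\end{thmx}

As in \cite{LW}, we begin by noting that, with only two colors, a connected subset of an end level lies in a level of the other color. We deduce directly that a whole fiber $Y\times\{k\}$ lies in one level, so that neither rectangular refinements nor total minimality are needed. For the circle itself, the lower bound also follows from a theorem of Chinen and Yamauchi \cite[Theorem~1.1]{CY} on path-connected spaces, as explained in \cite{LW}.

Minimality enters the proof of Theorem~\ref{thm:A} only through the map $y\mapsto ry$. Without minimality, a weighted sum of iterates of a lift of $\tau$ serves the same purpose (Proposition~\ref{prop:nonminimal}). We thus recover \cite[Corollaries~3.9 and~4.4]{LW} and, by taking $K$ to be a point, answer \cite[Question~1.2]{LW} affirmatively.

\begin{corx}[see Corollary~\ref{cor:values}]\label{cor:C}
Let $\tau$ be an orientation-preserving homeomorphism of $\T$ with irrational rotation number, and let $K$ and $\sigma$ be as in Theorem~\ref{thm:A}. Then the fine tower dimension and the diagonal dimension of $\tau\times\sigma$ both equal two. Its tower dimension is two if $\sigma$ has a periodic point, and one if $K$ is a Cantor space and $\sigma$ has none.
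\end{corx}

Section~\ref{sec:prelim} contains the definitions and the results that we quote. Section~\ref{sec:upper} proves Theorem~\ref{thm:A} and then removes the minimality assumption. Section~\ref{sec:lower} proves Theorem~\ref{thm:B} and Corollary~\ref{cor:C}.

\medskip
\noindent{\it Declaration of AI use.} This paper, including its proofs, was produced by Claude, an AI system made by Anthropic.

\section{Preliminaries}\label{sec:prelim}

Let $T$ be a homeomorphism of a compact Hausdorff space $X$. The crossed product $C(X)\rtimes_T\Z$ is the closed linear span of the elements $fu^n$ with $f\in C(X)$ and $n\in\Z$, where the unitary $u$ satisfies $ufu^*=f\circ T^{-1}$. Each $x\in X$ determines a representation $\pi_x$ of it on $\ell^2(\Z)$, given on the standard basis by
\[
\pi_x(f)\xi_s=f(T^sx)\xi_s,\qquad \pi_x(u)\xi_s=\xi_{s+1}.
\]
We write $d$ for the usual metric on $\T$.

\subsection{Tower and diagonal dimensions}

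An \emph{open tower} $(V,S)$ consists of an open set $V\subseteq X$ and a finite set $S\subseteq\Z$ for which the \emph{levels} $T^sV$, $s\in S$, are pairwise disjoint. A \emph{castle} is a family of towers no two of whose levels meet. Given a finite set $E\subseteq\Z$, the level $T^sV$ is \emph{$E$-interior} if $s+E\subseteq S$.

\begin{defi}[{\cite[Section~4]{Kerr}, \cite[Definition~5.2]{LLW}}]
We have $\tdim(X,\Z)\le n$ if, for each finite $E\subseteq\Z$, there are $n+1$ finite castles of open towers whose $E$-interior levels cover $X$. We have $\fdim(X,\Z)\le n$ if the levels can moreover be made to refine any given open cover of $X$.
\end{defi}

We abbreviate completely positive contractive to c.p.c. Such a map has \emph{order zero} if it preserves orthogonality of positive elements. An element $a$ \emph{normalizes} a subalgebra $D$ if $aDa^*+a^*Da\subseteq D$.

\begin{defi}[{\cite[Definition~2.1]{LLW}}]\label{def:diag}
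Let $D$ be an abelian $\mathrm C^*$-subalgebra of $A$. We have $\ddim(D\subseteq A)\le n$ if $\operatorname{id}_A$ is a point-norm limit of compositions $A\xrightarrow{\psi}F\xrightarrow{\varphi}A$ of linear maps, where $F=F^{(0)}\oplus\dots\oplus F^{(n)}$ is a finite-dimensional $\mathrm C^*$-algebra with a maximal abelian $*$-subalgebra $D_F$, and
\begin{enumerate}[label=(\roman*)]
\item $\psi$ is c.p.c.\ and $\psi(D)\subseteq D_F$;
\item $\varphi$ is c.p.c.\ order zero on each $F^{(i)}$;
\item $\varphi(e)$ normalizes $D$ whenever $e^*e$ and $ee^*$ are minimal projections in $D_F$.
\end{enumerate}
\end{defi}

\subsection{Circle homeomorphisms and dimension relations}

The proof of Theorem~\ref{thm:A} quotes only the following classical theorem of Poincar\'e.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For every minimal homeomorphism $\tau$ of $\T$, there are an irrational $\alpha$ and a homeomorphism $\chi$ of $\T$ with $\chi\circ\tau=\chi+\alpha$ \cite[Proposition~11.1.4 and Theorem~11.2.7]{KH}.
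\end{enumerate}
Three further facts are needed for Corollary~\ref{cor:C}, but not for Theorems~\ref{thm:A} and~\ref{thm:B}.
\begin{enumerate}[label=(F\arabic*),start=2]
\item\label{F2} Let $\tau$ be an orientation-preserving homeomorphism of $\T$ with irrational rotation number, and let $\tilde\tau\colon\R\to\R$ be a lift. There are an irrational $\alpha$ and a continuous map $\chi\colon\R\to\R$ with $\chi(y+1)=\chi(y)+1$ and $\chi\circ\tilde\tau=\chi+\alpha$. Moreover, $\tau$ is uniquely ergodic, so the Birkhoff averages of any continuous function converge uniformly to a constant \cite[Theorems~11.2.7 and~11.2.9, Proposition~4.1.13]{KH}.
\item\label{F3} One always has $\tdim(X,\Z)\le\fdim(X,\Z)\le\ddim(C(X)\subseteq C(X)\rtimes_T\Z)$ \cite[Theorem~5.4]{LLW}.
\item\label{F4} Free $\Z$-actions on a Cantor space have tower dimension one; see \cite[Theorem~2.2]{ALSS} and \cite[Corollary~5.15]{Kerr}.
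\end{enumerate}

\section{Diagonal dimension for circle homeomorphisms}\label{sec:upper}

We first construct the three towers and then turn each of them into one color of a diagonal approximation.

\subsection{Three towers from a rational rotation}

\begin{lemma}\label{lem:covering}
Let $\tau$ be a minimal homeomorphism of $\T$, let $\beta\in\T$, and let $\delta>0$. There is a continuous map $p\colon\T\to\T$ such that
\begin{enumerate}[label=(\roman*)]
\item $d(p(\tau y),p(y)+\beta)<\delta$ for all $y\in\T$;
\item the preimage under $p$ of any proper open arc is a finite disjoint union of open arcs of diameter less than $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\alpha$ and $\chi$ from \ref{F1}. There are arbitrarily large integers $r$ with $d(r\alpha,\beta)<\delta$, and for these $p=r\chi$ satisfies (i). The preimage of a proper open arc is the image under $\chi^{-1}$ of $r$ disjoint open arcs of length at most $1/r$. As $\chi^{-1}$ is uniformly continuous, (ii) holds for large $r$.
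\end{proof}

Both the bump functions and the weights will come from the trapezoid
\[
g(t)=\max\{0,\min\{1,2-3|t|\}\},\qquad t\in\R.
\]
It is $3$-Lipschitz, is nonzero exactly on $(-\frac23,\frac23)$, and satisfies
\begin{equation}\label{eq:g}
\sum_{k\in\Z}g(t+k)=1,\qquad t\in\R.
\end{equation}
For an odd integer $L\ge7$, put
\begin{equation}\label{eq:parameters}
N=3L,\qquad \beta=2/N,\qquad S=\{s\in\Z:|s|<2L/3\}.
\end{equation}
Thus $g(s/L)\ne0$ if and only if $s\in S$.

\begin{lemma}\label{lem:towers}
Let $T$ be a homeomorphism of a compact Hausdorff space $X$, and let $p\colon X\to\T$ be continuous with $d(p(Tx),p(x)+\beta)\le N^{-4}$ for all $x$. For $i=0,1,2$, set
\[
h_i(x)=g\bigl(N\,d(p(x),iL\beta)\bigr),\qquad
V_i=\{h_i>0\}=\Bigl\{x:d(p(x),iL\beta)<\frac{2}{3N}\Bigr\}.
\]
Then each $(V_i,S)$ is an open tower, and
\begin{equation}\label{eq:unit}
\Bigl\|1-\sum_{i=0}^2\sum_{s\in S}g(s/L)\,h_i\circ T^{-s}\Bigr\|\le\frac1N.
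\end{equation}
\end{lemma}

\begin{proof}
Iterating the hypothesis gives
\begin{equation}\label{eq:drift}
d(p(T^sx),p(x)+s\beta)\le|s|N^{-4},\qquad x\in X,\ s\in\Z.
\end{equation}
If two levels of $(V_i,S)$ meet, then $x,T^nx\in V_i$ for some $x$ and some $1\le n<4L/3$. Hence $d(n\beta,0)<\frac4{3N}+N^{-3}<\frac2N$. This is impossible, because $\frac2N\le\frac{2n}N<\frac89<1-\frac2N$.

For \eqref{eq:unit}, let $b_j(x)=g(N\,d(p(x),j\beta))$, which depends only on $j$ modulo $N$. Since $N$ is odd, the points $j\beta$ with $0\le j<N$ are $0,1/N,\dots,(N-1)/N$ in some order. So $\sum_{j=0}^{N-1}b_j=1$ by \eqref{eq:g}. Writing $s+iL=j+kN$ and using \eqref{eq:g} again, we get
\begin{equation}\label{eq:exact}
\sum_{i=0}^2\sum_{s\in S}g(s/L)\,b_{s+iL}
=\sum_{j=0}^{N-1}b_j\sum_{i=0}^2\sum_{k\in\Z}g\Bigl(\frac jL+3k-i\Bigr)=1.
\end{equation}
By \eqref{eq:drift}, we have $\|h_i\circ T^{-s}-b_{s+iL}\|\le3N\cdot LN^{-4}=N^{-2}$ for $s\in S$. The coefficients on the left of \eqref{eq:exact} add up to $3\sum_sg(s/L)=3L=N$, and \eqref{eq:unit} follows.
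\end{proof}

\subsection{Diagonal approximations for the product action}

\begin{thm}\label{thm:upper}
If $\tau$ is a minimal homeomorphism of $\T$ and $\sigma$ is any homeomorphism of a nonempty zero-dimensional compact Hausdorff space $K$, then
\[
\ddim\bigl(C(\T\times K)\subseteq C(\T\times K)\rtimes_{\tau\times\sigma}\Z\bigr)\le 2.
\]
\end{thm}

\begin{proof}
Write $X=\T\times K$, $T=\tau\times\sigma$, and $A=C(X)\rtimes_T\Z$. Fix a finite set $\mathcal F$ of contractions in $C(X)$, an integer $m\ge1$, and $\varepsilon>0$. We will construct maps as in Definition~\ref{def:diag}, with three summands, such that
\begin{equation}\label{eq:goal}
\|\varphi\psi(fu^n)-fu^n\|\le7\varepsilon,\qquad f\in\mathcal F,\ |n|\le m.
\end{equation}
This suffices, since such maps satisfy $\|\varphi\psi\|\le3$ and the elements $fu^n$ span a dense subspace of $A$.

\medskip
\noindent\textbf{The towers.}
Choose an odd $L\ge7$ with $\sqrt{3m/L}\le\varepsilon$ and $1/L\le\varepsilon$, and let $N,\beta,S$ be as in \eqref{eq:parameters}. There are $0<\delta\le N^{-4}$ and a finite clopen partition $\mathcal Q$ of $K$ such that each $f\circ T^s$, with $f\in\mathcal F$ and $s\in S$, varies by at most $\varepsilon$ on $J\times Q$ whenever $\operatorname{diam}J<\delta$ and $Q\in\mathcal Q$. Indeed, viewed as a continuous map $K\to C(\T)$, each of these finitely many functions is within $\varepsilon/3$ of a locally constant map, whose finitely many values are uniformly continuous.

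Take $p$ from Lemma~\ref{lem:covering} for these $\beta$ and $\delta$. Regard it as a function of the first coordinate on $X$, and let $h_i$ and $V_i$ be given by Lemma~\ref{lem:towers}. By Lemma~\ref{lem:covering}(ii), $V_i$ has a finite partition $\mathcal W_i$ into nonempty open sets $J\times Q$ as above. For each $i$, the sets
\begin{equation}\label{eq:levels}
T^sW,\qquad W\in\mathcal W_i,\ s\in S,
\end{equation}
are pairwise disjoint, and every $f\in\mathcal F$ varies by at most $\varepsilon$ on each of them. For $W\in\mathcal W_i$, pick $x_W\in W$ and put $h_W=h_i\mathbf 1_W$. This function is continuous, since the boundary of $W$ misses $V_i=\{h_i>0\}$.

\medskip
\noindent\textbf{The maps.}
Let $F^{(i)}=\bigoplus_{W\in\mathcal W_i}\mathcal B(\ell^2(S))$, with matrix units $e^W_{s,t}$, and let $D_F$ be the diagonal of $F=F^{(0)}\oplus F^{(1)}\oplus F^{(2)}$. Let $w$ be the diagonal operator on $\ell^2(\Z)$ with entries $w_s=g(s/L)^{1/2}$; it is a positive contraction with range $\ell^2(S)$. Define linear maps $\psi\colon A\to F$ and $\varphi\colon F\to A$ by
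\[
\psi(a)=\bigoplus_{i=0}^2\bigoplus_{W\in\mathcal W_i}w\,\pi_{x_W}(a)\,w,
\qquad
\varphi(e^W_{s,t})=u^sh_Wu^{-t}.
\]
Condition (i) of Definition~\ref{def:diag} is immediate. So is (iii): the elements $e$ in question are scalar multiples of the $e^W_{s,t}$, and $u^sh_Wu^{-t}$ normalizes $C(X)$.

For (ii), fix $i$ and let $v$ be the row over $A$ with entries $u^sh_W^{1/2}$, indexed by $(W,s)\in\mathcal W_i\times S$. Viewing $a\in F^{(i)}$ as a block diagonal scalar matrix, we have $\varphi(a)=vav^*$. Since the sets \eqref{eq:levels} are disjoint, $v^*v$ is the diagonal matrix with entry $h_W$ at $(W,s)$. It is a contraction commuting with $F^{(i)}$. Hence $\varphi$ is c.p.c.\ on $F^{(i)}$, and the identity $\varphi(a)\varphi(b)=v\,ab\,(v^*v)v^*$ shows that it has order zero there.

\medskip
\noindent\textbf{The estimate.}
Let $f\in\mathcal F$ and $|n|\le m$. The operator $w\pi_{x_W}(fu^n)w$ has the entry $w_sw_{s-n}f(T^sx_W)$ at $(s,s-n)$ for each $s$, and no other nonzero entries. Therefore $\varphi\psi(fu^n)=f'u^n$, where
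\[
f'=\sum_{i=0}^2\sum_{W\in\mathcal W_i}\sum_{s\in S}w_sw_{s-n}f(T^sx_W)\,h_W\circ T^{-s}.
\]
By \eqref{eq:unit}, $f$ is within $\varepsilon$ of
\[
f''=\sum_{i=0}^2\sum_{W\in\mathcal W_i}\sum_{s\in S}w_s^2\,f\cdot(h_W\circ T^{-s}).
\]
At a point $x$, only the terms with $x\in T^sW$ contribute to these sums, and there is at most one such term for each $i$. For that term,
\[
|w_sw_{s-n}f(T^sx_W)-w_s^2f(x)|\le|w_{s-n}-w_s|+|f(T^sx_W)-f(x)|\le2\varepsilon,
\]
because $|w_{s-n}-w_s|^2\le|w_{s-n}^2-w_s^2|\le3m/L$. Thus $\|f'-f''\|\le6\varepsilon$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Non-minimal homeomorphisms}

The proof of Theorem~\ref{thm:A} is now complete. To go beyond it, we only need a different choice of $p$.

\begin{prop}\label{prop:nonminimal}
Lemma~\ref{lem:covering} and Theorem~\ref{thm:upper} hold for every orientation-preserving homeomorphism $\tau$ of $\T$ with irrational rotation number.
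\end{prop}

\begin{proof}
The proof of the theorem used minimality only through the lemma, so it is enough to prove the lemma. Take $\tilde\tau$, $\alpha$, and $\chi$ from \ref{F2}, and fix an integer $c>1/\delta$. For an integer $M\ge1$, form the Fej\'er sum
\[
P(y)=c\sum_{|k|<M}\Bigl(1-\frac{|k|}M\Bigr)\tilde\tau^k(y),\qquad y\in\R.
\]
Then $P(y+1)=P(y)+cM$. All summands are increasing, so the term $k=0$ gives $P(y')-P(y)\ge c(y'-y)$ for $y'\ge y$. Hence $P$ induces a $cM$-fold covering $p\colon\T\to\T$ satisfying condition (ii) of the lemma.

The function $\theta(y)=y-\chi(y)$ descends to a continuous function on $\T$, and $\tilde\tau^k(y)=\chi(y)+k\alpha+\theta(\tau^ky)$. Consequently,
\begin{align*}
P(\tilde\tau y)-P(y)&=\frac cM\sum_{k=1}^M\bigl(\tilde\tau^k(y)-\tilde\tau^{k-M}(y)\bigr)\\
&=cM\alpha+\frac cM\sum_{k=1}^M\theta(\tau^ky)-\frac cM\sum_{k=1}^M\theta\bigl(\tau^k(\tau^{-M}y)\bigr).
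\end{align*}
By \ref{F2}, the last two averages converge uniformly to the same constant as $M\to\infty$. Since $c\alpha$ is irrational, there are arbitrarily large $M$ with $d(cM\alpha,\beta)<\delta/2$. Condition (i) holds for any sufficiently large such $M$.
\end{proof}

\section{Lower bounds and exact dimensions of product actions}\label{sec:lower}

Both lower bounds follow from one property of covers by two castles.

\begin{lemma}\label{lem:two}
Let $T$ be a homeomorphism of a compact Hausdorff space $X$, and let $E\subseteq\Z$ be a finite set containing $\pm1$. Suppose that the $E$-interior levels of two castles of open towers cover $X$. Then every nonempty compact, connected, locally connected subspace $Z\subseteq X$ lies in a single $E$-interior level.
\end{lemma}

\begin{proof}
Call a set \emph{small} if it is nonempty, connected, and contained in a level. Suppose that a small set lies in a non-interior level of one castle. Then it misses the interior levels of that castle, so it is covered by those of the other. These are open and disjoint, so it lies in one of them. It follows that every small set lies in some interior level. As $\pm1\in E$, both $T$ and $T^{-1}$ preserve smallness.

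Next, let $C$ and $C'$ be small sets that meet. Choose $n$ so that $T^nC$ lies in the top level of a tower. This level is not interior, so $T^nC$ lies in a level of \emph{each} castle. The small set $T^nC'$ lies in a level of one of the castles and meets $T^nC$. That level must therefore contain $T^nC$ as well. Thus $T^n(C\cup C')$ is small, and so is $C\cup C'$.

By local connectedness and compactness, $Z$ is a finite union of relatively open small sets. By connectedness, these can be listed so that each one after the first meets an earlier one. Hence $Z$ is small, and so it lies in an interior level.
\end{proof}

\begin{thm}\label{thm:lower}
Let $\tau$ be a homeomorphism of a connected, locally connected compact Hausdorff space $Y$ with more than one point, and let $K$ and $\sigma$ be as in Theorem~\ref{thm:upper}. The action generated by $T=\tau\times\sigma$ satisfies $\fdim(Y\times K,\Z)\ge2$. When $\sigma$ has a periodic point, it also satisfies $\tdim(Y\times K,\Z)\ge2$.
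\end{thm}

\begin{proof}
If $\fdim(Y\times K,\Z)\le1$, there are two castles as in Lemma~\ref{lem:two}, for $E=\{-1,0,1\}$, whose levels refine the open cover $\{(Y\setminus\{y\})\times K:y\in Y\}$. No such level contains a fiber $Y\times\{k\}$, contrary to the lemma.

Now suppose that $\sigma^qk=k$ with $q\ge1$, and that $\tdim(Y\times K,\Z)\le1$. Apply the lemma with $E=\{-1,0,1,q\}$ and $Z=Y\times\{k\}$. It gives a tower $(V,S)$ with $Z\subseteq T^sV$ and $s,s+q\in S$. But then $Z=T^qZ$ also lies in the disjoint level $T^{s+q}V$, a contradiction.
\end{proof}

\begin{cor}\label{cor:values}
Let $\tau$ be an orientation-preserving homeomorphism of $\T$ with irrational rotation number, for instance a minimal homeomorphism, and let $K$ and $\sigma$ be as in Theorem~\ref{thm:upper}. Then
\[
\fdim(\T\times K,\Z)=\ddim\bigl(C(\T\times K)\subseteq C(\T\times K)\rtimes_{\tau\times\sigma}\Z\bigr)=2.
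\]
The tower dimension $\tdim(\T\times K,\Z)$ is two if $\sigma$ has a periodic point, and one if $K$ is a Cantor space and $\sigma$ has none.
\end{cor}

\begin{proof}
Everything except the final case follows from \ref{F3}, Proposition~\ref{prop:nonminimal}, and Theorem~\ref{thm:lower}. In the final case, the castles provided by \ref{F4} pull back from $K$ to $\T\times K$, so the tower dimension is at most one. It is not zero, because the $\{1\}$-interior levels of a single castle miss its top levels.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ALSS}
M.~Amini, K.~Li, D.~Sawicki, and A.~Shakibazadeh,
\emph{Dynamic asymptotic dimension for actions of virtually cyclic groups},
Proc. Edinb. Math. Soc. (2) \textbf{64} (2021), 364--372.

\bibitem{CY}
Chinen and Yamauchi, article indexed as MR5032552; cited here as quoted in \cite{LW}.

\bibitem{HWZ}
I.~Hirshberg, W.~Winter, and J.~Zacharias,
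\emph{Rokhlin dimension and $\mathrm C^*$-dynamics},
Comm. Math. Phys. \textbf{335} (2015), 637--670.

\bibitem{KH}
A.~Katok and B.~Hasselblatt,
\emph{Introduction to the Modern Theory of Dynamical Systems},
Cambridge University Press, 1995.

\bibitem{Kerr}
D.~Kerr,
\emph{Dimension, comparison, and almost finiteness},
J. Eur. Math. Soc. \textbf{22} (2020), 3697--3745.

\bibitem{LLW}
K.~Li, H.-C.~Liao, and W.~Winter,
\emph{The diagonal dimension of sub-$\mathrm C^*$-algebras},
MR5147990, arXiv:2303.16762.

\bibitem{LW}
K.~Li and G.~Wang,
\emph{Diagonal and fine tower dimensions for minimal circle homeomorphisms and product actions},
arXiv:2611.19895, 2026.

\bibitem{LT}
H.-C.~Liao and A.~Tikuisis,
\emph{Almost finiteness, comparison, and tracial $\mathcal Z$-stability},
J. Funct. Anal. \textbf{282} (2022), 109309.

\bibitem{WZ}
W.~Winter and J.~Zacharias,
\emph{The nuclear dimension of $\mathrm C^*$-algebras},
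Adv. Math. \textbf{224} (2010), 461--498.

\end{thebibliography}

\end{document}
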